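\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\U}{\mathfrak U}
\newcommand{\V}{\mathfrak V}
\newcommand{\Inv}{\widetilde{\mathrm{Inv}}(\U)}
\newcommand{\Invbar}{\overline{\mathrm{Inv}}(\U)}
\newcommand{\doms}{\ge_{\mathrm D}}
\newcommand{\domeq}{\sim_{\mathrm D}}
\newcommand{\wort}{\perp^{\mathrm w}}
\newcommand{\pfin}{\mathscr P_{\mathrm{fin}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\on}{\mathord{\mid}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Th}{Th}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
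\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The domination monoid in ordered dp-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a linearly ordered dp-minimal theory every global invariant type is domination-equivalent to a product of $1$-types. It follows that the domination monoid is well-defined, and is a free commutative idempotent monoid. The o-minimal case settles a conjecture of And\'ujar Guerrero, Eleftheriou and Mennuni, and there we obtain equidominance as well. We identify the generators for polynomially bounded expansions of the real field and for $\mathbb R_{\exp}$.
\end{abstract}

Let $\U$ be a monster model of a complete theory. One global type \emph{dominates} another if it entails it with the help of a type over a small set. The invariant types, taken up to mutual domination, form a poset $\Inv$. When the tensor product of invariant types descends to this poset, we obtain the \emph{domination monoid}. This object originates in work of Haskell, Hrushovski and Macpherson on valued fields~\cite{hhm}. The product does not always descend~\cite{men20}, and it is not known whether it does in every $\mathsf{NIP}$ theory.

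For o-minimal theories, Mennuni~\cite[Theorem~2.13]{men22} showed that $\Inv$ is a well-defined, free commutative idempotent monoid \emph{provided that} every invariant type is domination-equivalent to a product of $1$-types. He verified this hypothesis for real closed fields, for divisible ordered abelian groups, and when all $1$-types are simple. That it always holds is the Main Conjecture of And\'ujar Guerrero, Eleftheriou and Mennuni~\cite{aem}. They proved it for linear expansions of ordered groups, for structures between the ordered group and the ordered field, and for definable types in expansions of ordered groups. They also reduced the case of expansions of ordered groups to that of expansions of real closed fields. To our knowledge the latter has remained open, even for $\mathbb R_{\exp}$.

We prove the conjecture, and show that o-minimality can be weakened to dp-minimality.

\begin{alphthm}[Theorem~\ref{thm:main}]\label{A}
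Let $T$ be a dp-minimal theory with a $\emptyset$-definable linear order. Every global invariant type, of real or imaginary elements, is domination-equivalent to a product of pairwise weakly orthogonal invariant $1$-types. The monoid $\Inv$ is well-defined and isomorphic to $(\pfin(X),\cup)$, where $X$ is the set of domination-equivalence classes of nonrealised invariant $1$-types.
\end{alphthm}

This applies to all o-minimal and weakly o-minimal theories, and to Presburger arithmetic (see~\cite{dgl} and~\cite[Appendix~A]{sim15}). Real closed valued fields and Presburger arithmetic had been treated by methods specific to them, in~\cite{men22} and~\cite{hm} respectively. The conclusion fails if we drop the order or allow dp-rank $2$ (Remark~\ref{rem:sharp}). In the o-minimal case more is true.

\begin{alphthm}[Theorem~\ref{thm:omin} and Corollaries~\ref{co:omin}, \ref{co:orth}]\label{B}
Let $T$ be o-minimal and let $\tp(c/\U)$ be invariant. There are a small model $N$ and a tuple $b\in\dcl(Nc)$, realising a product of invariant $1$-types, such that $\tp(c/Nb)\vdash\tp(c/\U b)$. Moreover, domination-equivalence coincides with equidominance, and weakly orthogonal invariant types are orthogonal.
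\end{alphthm}

The last assertion answers a question raised in~\cite[Section~2.1]{aem}. Our third result solves the problem on $\mathbb R_{\exp}$ posed in~\cite[Section~7]{men22}. For a convex subring $O$ of an exponential field, let $\partial O$ be the convex subring of those $x$ such that the group of positive units of $O$ is closed under $x$-th powers.

\begin{alphthm}[Theorem~\ref{thm:exp}]\label{C}
In the theory of a polynomially bounded o-minimal expansion of the real field, $X$ is the set of invariant convex subrings of $\U$. In the theories of $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$, it is the quotient of this set which identifies $O$ and $O'$ when $\partial^mO=\partial^nO'$ for some $m,n$.
\end{alphthm}

The proof of Theorem~\ref{A} uses no valuations. We place a realisation $c$ of an invariant type in the middle of a Morley sequence $J$ of a suitable product of $1$-types. The Sandwich Lemma says that $\tp(c/\U J)$ is then determined by its restriction to a small set. This configuration is suggested by Simon's distality~\cite{sim13}. A dp-minimal version of Mennuni's Idempotency Lemma then replaces $J$ by a single tuple.

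Section~\ref{sec:prelim} contains preliminaries. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{sec:gen}, \ref{sec:omin} and~\ref{sec:exp}. The general $\mathsf{NIP}$ problem is not solved here; we return to it in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Throughout, $T$ is a complete, one-sorted, dp-minimal theory with infinite models and a $\emptyset$-definable linear order $<$. The monster $\U$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a strong limit $\kappa>|T|$, and \emph{small} means of size less than $\kappa$. We work inside a larger monster $\V\succ\U$. Definable sets are subsets of $\V$ and may use parameters from $\V$.

The letter $A$ denotes a small subset of $\U$, and $M,N$ denote small elementary substructures of $\U$. The letter $B$ denotes any parameter set which is small in the sense of $\V$. A \emph{$1$-type} is the type of one element of the home sort. Other types may be of finite imaginary tuples, unless we call them \emph{real}. Results of~\cite{men22} are numbered as in the arXiv version.

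\subsection{The domination monoid}

A type $p\in S(\U)$ is \emph{invariant} if it is fixed by $\mathrm{Aut}(\U/A)$ for some $A$. We write $p\on B$ for the restriction to $B$ of its invariant extension to $\V$. The product $p\otimes q$ is $\tp(ab/\U)$, where $b\models q$ and $a\models p\on\U b$; it is associative. We say that $p,q$ \emph{commute} if $p(x)\otimes q(y)=q(y)\otimes p(x)$. A \emph{Morley sequence} of $p$ over $B$ is a sequence with $a_i\models p\on Ba_{<i}$ for all $i$.

We write $p\doms q$ if $p(x)\cup r(x,y)\vdash q(y)$ for some $r\in S_{xy}(A)$ extending $p\on A\cup q\on A$. This is a preorder. Its associated equivalence relation is $\domeq$, and $\Inv$ is the quotient of the invariant types by $\domeq$. We say that $\Inv$ is \emph{well-defined} if $\otimes$ is monotone for $\doms$ in both arguments. Two types are \emph{equidominant} if a single $r$ witnesses domination in both directions; the corresponding quotient is $\Invbar$.

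Two types over the same set are \emph{weakly orthogonal}, written $p\wort q$, if $p(x)\cup q(y)$ is complete. Weakly orthogonal invariant types commute.

\begin{fact}[{\cite[Proposition~3.13 and Corollary~3.14]{men20}}]\label{fact:wort}
Let $p,p',q$ be invariant. If $p\doms p'$ and $p\wort q$, then $p'\wort q$. If $p\doms q$ and $p\wort q$, then $q$ is realised.
\end{fact}

Dp-minimality means that, of two mutually indiscernible sequences, one stays indiscernible over any given element. It implies $\mathsf{NIP}$.

\begin{fact}\label{fact:dp}
\begin{enumerate}
\item If $k$ sequences are mutually indiscernible over $M$, and none is indiscernible over $Mc$ for a real tuple $c$, then $k\le|c|$ (see~\cite{kou}).
\item Every invariant type $p$ is the pushforward of a real invariant type along a $\emptyset$-definable function $\pi$.
\end{enumerate}
\end{fact}

For (2), let $\pi$ be the quotient map onto the sort of $p$, and let $p$ be $M$-invariant. The partial type $p(\pi(x))$ does not divide over $M$, so it does not fork over $M$ by~\cite{ck}. It therefore has a global nonforking completion, which is $M$-invariant by $\mathsf{NIP}$.

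\subsection{Some dp-minimal facts}

A \emph{segment} is a definable initial segment of $\V$, and a \emph{$B$-segment} is one definable over $B$. Segments are linearly ordered by inclusion. We write $\dn Y$ for the downward closure of a set $Y$. Passing to downward closures, we see that every $Bd$-segment is $h(d)$ for some $B$-definable family $h(y)$ of segments.

A set \emph{splits} $D$ if it contains some but not all points of $D$. The \emph{class} $[x]_B$ is the set of points that lie in the same $B$-segments as $x$. It is convex and type-definable over $B$. Every statement below has a mirror image, obtained by reversing the order and replacing segments by their complements.

\begin{lemma}\label{lem:class}
Let $C=[x]_B$. The realisations of $\tp(x/B)$ are cofinal and coinitial in $C$. Hence no $B$-invariant initial segment of $\V$ splits $C$, and $C$ has no endpoints unless $x\in\dcl(B)$. If $B=A$ is small, no $A$-invariant initial segment of $\U$ splits $C\cap\U$.
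\end{lemma}
\begin{proof}
Suppose that $y\in C$ is greater than all realisations of $\tp(x/B)$. By compactness it is greater than all points of some $B$-definable $Y\ni x$. Then $\dn Y$ is a $B$-segment splitting $C$, which is absurd. Coinitiality is symmetric. The other assertions follow, the last by saturation of $\U$.
\end{proof}

Two sets have the same \emph{germ} at the right end of $D$ if their symmetric difference is not cofinal in $D$. The next lemma is in the spirit of Simon's analysis of dp-minimal orders~\cite{sim11}.

\begin{lemma}\label{lem:grid}
Fix a formula $\varphi(x,w)$ with $|x|=1$.
\begin{enumerate}
\item For some $n$, there are no $n$ instances of $\varphi$ which pairwise differ on each of $n$ disjoint convex sets.
\item The instances of $\varphi$ have finitely many germs at the right end of any convex set without maximum.
\item The instances with parameters in $B$ have finitely many traces on any class $[x]_B$.
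\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, Ramsey's theorem and compactness give mutually indiscernible sequences $(y_i)$ and $(w_j)$, the first increasing, such that $\varphi(x,w_0)$ and $\varphi(x,w_1)$ differ at some $x\in(y_0,y_1]$. Neither sequence is indiscernible over this $x$, a contradiction. Part (2) follows from (1). For (3), two $B$-definable sets that differ on $[x]_B$ differ cofinally in it, by Lemma~\ref{lem:class}.
\end{proof}

For a definable family $h$ of segments, put
\[
Y_h(z,z')=\{y: z\in h(y),\ z'\notin h(y)\}.
\]

\begin{lemma}\label{lem:proper}
Let $h$ be a $B$-definable family of segments indexed by single elements, and let $Q$ be a class over $B$.
\begin{enumerate}
\item If $z<z'$ lie in the same class over $B$, then $Y_h(z,z')\cap Q$ is contained in an interval $[u,v]\subseteq Q$.
\item Let $[u,v]\subseteq Q$, and let $C$ be a class over some $B_0\subseteq B$. There is a $B_0$-segment $\rho\supseteq C$ such that the segment
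\[
\bigcup\{h(y): y\in[u,v],\ \rho\not\subseteq h(y)\}
\]
does not contain $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $Q$ has no endpoints. Suppose that $Y_h(z,z')$ is cofinal in $Q$; the coinitial case is the same. By Lemma~\ref{lem:class}, the pair $(z,z')$ has $B$-conjugates $z_0<z_0'<z_1<z_1'<\cdots$. Each $Y_h(z_j,z_j')$ is cofinal in $Q$. So the sets $\{y:z_j\in h(y)\}$ have distinct germs, against Lemma~\ref{lem:grid}.

(2) We claim that there is $z\in C$ such that, for $y\in[u,v]$, if $z\in h(y)$ then $C\subseteq h(y)$. This is clear if $u=v$. If $u<v$, Lemma~\ref{lem:class} gives infinitely many disjoint $B$-conjugates $I_i$ of $[u,v]$. If the claim fails, then it fails for each $I_i$. For any $n$ we can therefore choose successively $z_0<\dots<z_n$ in $C$ such that $Y_h(z_j,z_{j+1})$ meets $I_i$ for all $i,j<n$. The sets $\{y:z_j\in h(y)\}$ then contradict Lemma~\ref{lem:grid}(1).

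By compactness, a segment contains $C$ if and only if it contains some $B_0$-segment $\rho\supseteq C$. By compactness again, a single $\rho$ serves for all $y\in[u,v]$ with $z\in h(y)$. The displayed union then omits $z$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $c,d$ be single elements. If a $Bd$-segment splits $[c]_B$, then a $Bc$-segment splits $[d]_B$.
\end{lemma}
\begin{proof}
Let $h(d)$ split $P=[c]_B$, with $h$ a $B$-definable family. Then $d\notin\dcl(B)$, so $Q=[d]_B$ has no endpoints. By Lemma~\ref{lem:class}, after replacing $d$ by a $B$-conjugate we have $d\in Y_h(c,z')$ for some $z'\in P$. Lemma~\ref{lem:proper}(1) and compactness give a $B$-definable $D\supseteq Q$ and $u,v\in Q$ with $Y_h(c,z')\cap D\subseteq[u,v]$.

The sets $Z_z=Y_h(c,z)\cap D$ increase with $z$, and $\emptyset\ne Z_{z'}\subseteq[u,v]$. Hence the $Bc$-segment $\bigcap\{\dn Z_z: Z_z\ne\emptyset\}$ contains $u$ and is contained in $\dn\{v\}$. It splits $Q$.
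\end{proof}

\subsection{Gaps and supports}

Let $d\in\U\setminus\dcl(A)$ and $C=[d]_A$. The \emph{right gap} of $C$ is the nonempty set
\[
G=\{y\in C: y>C\cap\U\}.
\]
The \emph{left gap} is its mirror image. When a right gap has been fixed, a segment is called \emph{low} if it does not contain $C$. Part (2) of the next lemma is akin to the right genericity of Moconja and Tanovi\'c~\cite{mt}.

\begin{lemma}\label{lem:gap}
Let $G$ be the right gap of $C=[d]_A$.
\begin{enumerate}
\item A segment splits $G$ if and only if it is low and contains $C\cap\U$. The set $G$ is a class over $\U$.
\item There is $M\supseteq A$, of size at most $|A|+|T|$, with the following property. If $y\in G$, then $q=\tp(y/\U)$ is $M$-invariant, and for every $B\supseteq M$ the realisations of $q\on B$ are the realisations of $q\on M$ that lie in no low $B$-segment. Every set in $q\on B$ is cofinal in $C$.
\item The realisations of any nonrealised invariant $1$-type lie in a left or right gap.
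\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $C\cap\U$ has no maximum, so by compactness a segment containing it meets $G$. This gives the first assertion. By saturation, a $\U$-segment containing $C\cap\U$ contains $C$. So no $\U$-segment splits $G$, and $G$ is an intersection of $\U$-segments and their complements.

(2) For each formula, choose instances representing its finitely many germs at the right end of $C$. After conjugating over $A$, their parameters lie in $\U$. Let $M$ contain $A$ and all these parameters. The realisations of $q$ are cofinal in $G$ by Lemma~\ref{lem:class}, so the conditions in the statement are consistent, and have realisations cofinal in $C$.

Let $Y$ be $B$-definable, and let $Y_0$ be an $M$-definable set with the same germ. By compactness there is an $A$-segment $\rho\supseteq C$ such that $\dn((Y\triangle Y_0)\cap\rho)$ is low. Hence our conditions imply $Y\leftrightarrow Y_0$. They therefore define a complete type over $B$, and whether $Y$ belongs to it depends only on the type over $M$ of the parameters of $Y$. For $B=\U$ this type is $q$.

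(3) Let $y$ realise a nonrealised $M$-invariant $1$-type, and take $d\equiv_My$ in $\U$. By Lemma~\ref{lem:class}, the set $\{u\in\U:u<y\}$ does not split $[d]_M\cap\U$. So $y$ lies in a gap of $[d]_M$.
\end{proof}

We call a small model $M$ \emph{good} for $G$, or for $q$, if it has the property in (2). Larger small models are then good too. We write proofs for right gaps only.

\begin{lemma}\label{lem:compare}
Let $G$ be a right gap, let $p$ be invariant, and let $c\models p\on\U B$. A $\U c$-segment which splits $G$ contains every low $\U B$-segment.
\end{lemma}
\begin{proof}
Let $e$ be the first segment and $f$ the second. Pick $y\in C\setminus f$. Moving $c$ over $\U B$, we may assume that $c\models p\on\U By$. Let $M\supseteq A$ be such that $p$ is $M$-invariant and $e$ is an $Mc$-segment. Take $u\equiv_My$ in $\U$. Then $u\in C\cap\U\subseteq e$, so $y\in e$ by invariance. Thus $f\subseteq e$.
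\end{proof}

\begin{defin}
Let $p=\tp(c/\U)$ be invariant, and let $q$ be a nonrealised invariant $1$-type. We say that $p$ \emph{sees} $q$ if some $\U c$-segment splits the gap of $q$. Let $X$ be the set of $\domeq$-classes of nonrealised invariant $1$-types. The \emph{support} $\supp p\subseteq X$ is the set of classes of the types seen by $p$.
\end{defin}

\begin{lemma}\label{lem:see}
Let $p,p'$ be invariant, and let $q$ be a nonrealised invariant $1$-type.
\begin{enumerate}
\item The following are equivalent: $p$ sees $q$; $p\doms q$; $p\not\wort q$; $p$ and $q$ do not commute. When they hold, $(q\otimes p)\on N$ witnesses $p\doms q$ for all large enough $N$.
\item Two nonrealised invariant $1$-types are either weakly orthogonal or domination-equivalent.
\item $\supp(p\otimes p')=\supp p\cup\supp p'$.
\item $\supp p$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $G$ be the gap of $q$, and suppose that $e(c)$ splits $G$. Then $q(y)\otimes p(x)\vdash y\notin e(x)$ by Lemma~\ref{lem:gap}, whereas $p(x)\otimes q(y)\vdash y\in e(x)$ by Lemma~\ref{lem:compare}. So the types do not commute, and hence are not weakly orthogonal.

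Let $N$ be good for $q$ and contain the parameters of $e(x)$. A realisation of $q\on N$ outside $e(c)$ lies in $G$, and hence realises $q$. Thus $(q\otimes p)\on N$ witnesses $p\doms q$. Next, $p\doms q$ implies $p\not\wort q$ by Fact~\ref{fact:wort}. Finally, if $p$ does not see $q$, then every low $\U c$-segment misses $G$. Then $q\vdash q\on\U c$ by Lemma~\ref{lem:gap}, so $p\wort q$.

(2) This follows from (1), since $\wort$ is symmetric.

(3) The inclusion $\supseteq$ is clear. Conversely, if $p$ and $p'$ commute with $q$, then so does $p\otimes p'$.

(4) By Fact~\ref{fact:dp}(2), we may assume that $p=\tp(c/\U)$ is real. Suppose that it sees pairwise weakly orthogonal types $q_1,\dots,q_k$, as witnessed by $Mc$-segments $e_i$, where the $q_i$ are $M$-invariant. Realise over $M$ a product of copies of the $q_i$, forming sequences $I_1,\dots,I_k$ of order type $\omega+\omega$. Choose their first halves in $\U$, and their second halves to realise the invariant extensions to $\U c$. As the $q_i$ commute, the $I_i$ are mutually indiscernible over $M$. The segment $e_i$ separates the two halves of $I_i$, so $k\le|c|$ by Fact~\ref{fact:dp}(1).
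\end{proof}

\section{Generation by 1-types}\label{sec:gen}

\subsection{The Idempotency Lemma}

The following extends the cofinality statement of~\cite[Lemma~2.3]{men22}. From that proof we borrow the idea of copying a parameter into $N$ and inverting the resulting function. We replace its dimension count by $\mathsf{NIP}$, and its use of the Monotonicity Theorem by Lemma~\ref{lem:proper}.

\begin{lemma}[Idempotency Lemma]\label{lem:idem}
Let $q$ be a nonrealised invariant $1$-type. For all large enough $N$ and all $B\supseteq N$, if $x\models q\on B$ and $y\models q\on Nx$, then $y\models q\on Bx$.
\end{lemma}
\begin{proof}
Suppose that $q$ lies in the right gap of $C$. Let $M$ be good for $q$, with $|M|\ge|T|$. It suffices to treat an $|M|^+$-saturated $N\succ M$.

Assume that the conclusion fails. By Lemma~\ref{lem:gap}, there are a $\emptyset$-definable family $f$ of segments and a finite tuple $w$ with the following property.
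\begin{quote}
$(*)$ For every $x\models q\on Nw$, the segment $f(x,w)$ is low and contains a realisation of $q\on Nx$.
\end{quote}

\emph{Claim 1.} Let $M\subseteq M'\subseteq N$ with $|M'|=|M|$. There is an $N$-definable family $F(x)$ of segments, increasing in $x$, such that for every $v\models q\on N$ the segment $F(v)$ is low and contains a realisation of $q\on M'v$.

Take $\tilde w\equiv_{M'}w$ in $N$. By $(*)$ and invariance, if $v\models q\on N$ then $f(v,\tilde w)$ is low and contains a realisation of $q\on M'v$. Take $u\in N$ realising $q\on M'\tilde w$. For $v\models q\on N$, the interval $[u,v]$ lies in one class over $M'\tilde w$. Let $\rho$ be the $M$-segment given for this interval by Lemma~\ref{lem:proper}(2), and put
\[
F(x)=\bigcup\{f(x',\tilde w): u\le x'\le x,\ \rho\not\subseteq f(x',\tilde w)\}.
\]
Then $F(v)$ is low and contains $f(v,\tilde w)$. This holds for one $v\models q\on N$, and hence for all. Claim 1 follows.

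\emph{Claim 2.} If $x_0,\dots,x_k$ is a Morley sequence of $q$ over $N$, then every low $Nx_0\dots x_k$-segment is contained in a low $Nx_k$-segment.

By induction, it suffices to eliminate $x_0$ when $k\ge1$. Put $\bar x=x_1\dots x_k$, and let $g(x_0,\bar x)$ be low. Here $g$ is definable over some $M'$ as in Claim 1; let $F$ be the corresponding family. The set
\[
\ell=\{x: x_1\notin F(x)\}
\]
is an $Nx_1$-segment. It contains $x_0$, because $F(x_0)$ is low.

We find $v\notin\ell$ with $v\equiv_{M'\bar x}x_0$. Take $v\models q\on N$, and take $y\in F(v)$ realising $q\on M'v$. As $y>v$, Lemma~\ref{lem:gap} gives $y\models q\on N$. Moving $(v,y)$ over $N$, we may assume that $y=x_1$. Moving $v$ over $Nx_1$, we may also assume that $x_2,\dots,x_k$ is a Morley sequence over $Nx_1v$. Then $v,x_1,\dots,x_k$ is a Morley sequence over $M'$, and $v\notin\ell$, as required.

Now take $u\in N$ realising $q\on M'$. Then $u<x_0<v$, and these three points have the same type over $M'\bar x$. Lemma~\ref{lem:proper}(2), applied to $[u,v]$, gives an $M$-segment $\rho\supseteq C$ such that
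\[
\bigcup\{g(x,\bar x): u\le x\in\ell,\ \rho\not\subseteq g(x,\bar x)\}
\]
is low. This is an $N\bar x$-segment containing $g(x_0,\bar x)$, which proves Claim 2.

To finish, we build a Morley sequence $x_0,y_0,x_1,y_1,\dots$ of $q$ over $N$. Let $x_i\models q\on Nwx_{<i}y_{<i}$. For odd $i$, let $y_i\models q\on Nwx_{\le i}y_{<i}$, so that $y_i\notin f(x_i,w)$. For even $i$, use $(*)$ to choose $y_i\in f(x_i,w)$ realising $q\on Nx_i$. By Claim 2 and Lemma~\ref{lem:gap}, this $y_i$ realises $q\on Nx_{\le i}y_{<i}$. The formula $y\in f(x,w)$ alternates along the indiscernible sequence of pairs $(x_i,y_i)$, contradicting $\mathsf{NIP}$.
\end{proof}

Call $s=q_1\otimes\dots\otimes q_k$ a \emph{reduced product} if the $q_i$ are nonrealised, pairwise weakly orthogonal invariant $1$-types. We allow $k=0$. By Lemma~\ref{lem:see} and induction, $q_1(y_1)\cup\dots\cup q_k(y_k)\vdash s(y)$.

\begin{co}\label{co:idem}
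Let $s$ be a reduced product and let $N$ be large enough. A Morley sequence of $s$ over $N$ which has a first term realising $s$ is a Morley sequence of $s$ over $\U$.
\end{co}
\begin{proof}
We may assume that the sequence is finite, say $b^0,\dots,b^m$. Let $B_i$ consist of $\U$ and all $b^l_j$ with $j<i$. We show by induction on $i$ that $b_i^0,\dots,b_i^m$ is a Morley sequence of $q_i$ over $B_i$.

By induction, the $b_j^l$ with $j<i$ realise a product of copies of $q_1,\dots,q_{i-1}$. This product is weakly orthogonal to $q_i$ by Lemma~\ref{lem:see}, so $b_i^0\models q_i\on B_i$. Now apply the Idempotency Lemma $m$ times.

Thus the hypotheses determine the type of the sequence over $\U$. They are satisfied by a Morley sequence over $\U$, so the result follows.
\end{proof}

\subsection{The Sandwich Lemma}

\begin{lemma}[Sandwich Lemma]\label{lem:sandwich}
Let $p,s$ be real invariant types with $\supp p\subseteq\supp s$. Take $c\models p$ and a sequence $J=(b_i)_{i\in\mathbb Z}$ of realisations of $s$ such that each term of
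\[
\dots,\ b_{-2},\ b_{-1},\ c,\ b_0,\ b_1,\ \dots
\]
realises the invariant extension of its type to $\U$ and all earlier terms. Then $\tp(c/NJ)\vdash\tp(c/\U J)$ for some small $N$.
\end{lemma}
\begin{proof}
The sequence $J$ is indiscernible over $\U$. We first record what is gained by having $J$ on both sides of $c$.

\emph{Claim.} Let $G$ be a right gap, and let $e$ be a $\U Jc$-segment splitting $G$.
\begin{enumerate}
\item[(i)] Some low $\U J$-segment contains $e$.
\item[(ii)] If some $AJ$-segment splits $G$, then some $AJ$-segment contained in $e$ splits $G$.
\end{enumerate}

The segment $e$ involves only a finite part of $Jc$, and this part realises a product of copies of $s$ and $p$. By Lemma~\ref{lem:see}(3), $s$ sees the types in $G$. So there is a $\U$-definable family $f$ such that every $f(b_i)$ splits $G$. For large $i$ we have $e\subseteq f(b_i)$ by Lemma~\ref{lem:compare}, which gives (i). For (ii), shift the indices of the $b_i$ in the given segment so far down that these terms precede all terms occurring in $e$. The shifted segment still splits $G$, and it is contained in $e$ by Lemma~\ref{lem:compare}. This proves the Claim.

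From (i), its mirror image and Lemma~\ref{lem:gap}, we obtain
\begin{equation}\label{eq:outer}
q\on\U J\vdash q\on\U Jc\qquad\text{for every nonrealised invariant $1$-type $q$.}
\end{equation}

\emph{Choice of $N$.} Let $M$ be such that $p$ and $s$ are $M$-invariant, so that $\tp(Jc/\U)$ is $M$-invariant too. By Lemma~\ref{lem:grid}(3), we may enlarge $M$ so that, for each $j<|c|$, every $\U Jc_{<j}$-definable set has the same trace on $[c_j]_{\U Jc_{<j}}$ as some $MJc_{<j}$-definable set. Let $\lambda=|M|+|T|$, and let $N\succ M$ be $\lambda^+$-saturated.

We argue one coordinate at a time. Put $a=Jc_{<j}$ and $t=c_j$, and assume inductively that
\begin{equation}\label{eq:ih}
\tp(a/NJ)\vdash\tp(a/\U J).
\end{equation}
We must prove that $\tp(t/Na)\vdash\tp(t/\U a)$. By the choice of $M$, it is enough to show that no $\U a$-segment splits $P=[t]_{Na}$. Suppose that one does.

\emph{Reduction to one parameter.} Add the parameters of that segment to $N$ one at a time, and stop just before $P$ is first split. We obtain a small $A\supseteq N$ and an element $d\in\U$ such that, for $B=Aa$, we have $P=[t]_B$, but $h(d)$ splits $P$ for some $B$-definable family $h$. By Lemma~\ref{lem:sym}, some $Bt$-segment $e$ splits $Q=[d]_B$.

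Choose $M\subseteq A_0\subseteq A$ with $|A_0|\le\lambda$ such that $h$ is definable over $A_0a$ and $e$ over $A_0at$. Put $C=[d]_{A_0}$, so that $Q\subseteq C$. The set $e\cap\U$ is $A_0$-invariant, so it does not split $C\cap\U$. Reversing the order if necessary, we assume that $C\cap\U\subseteq e$. Since $e$ splits $Q$, it is low for the right gap $G$ of $C$, and hence splits $G$. Moreover, $Q$ meets $G$.

We shall use the following observation.
\begin{equation}\label{eq:obs}
\text{Every $B$-segment containing $d$ contains $C\cap\U$.}
\end{equation}
Indeed, the trace on $\U$ of such a segment is $A$-invariant, so it contains $[d]_A\cap\U$. The convex set $[d]_A\supseteq Q$ meets $G$. It therefore contains all points of $C\cap\U$ above $d$, and \eqref{eq:obs} follows.

\emph{Case 1: some $B$-segment $f$ splits $G$.} Then $d\in f$. By~\eqref{eq:ih}, the types $\tp(a/AJ)$ and $\tp(d/AJ)$ are weakly orthogonal, so $\tp(d/AJ)\vdash\tp(d/B)$. Hence $d\in Y\subseteq f$ for some $AJ$-definable $Y$. The $AJ$-segment $\dn Y$ is low, and by~\eqref{eq:obs} it splits $G$.

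By part (ii) of the Claim, some $AJ$-segment $f'\subseteq e$ splits $G$. Now $d\in f'$, and $f'$ is a $B$-segment, so $Q\subseteq f'\subseteq e$. This is impossible, as $e$ splits $Q$.

\emph{Case 2: no $B$-segment splits $G$.} By~\eqref{eq:obs}, every $B$-segment containing $d$ contains $C$. So $Q$, and with it the locus of $\tp(d/B)$, is cofinal in $C$. By compactness there is $y_0\equiv_Bd$ lying in no low $\U a$-segment. Put $q=\tp(y_0/\U)$. By Lemma~\ref{lem:gap}, $y_0\models q\on\U a$, and $q$ is invariant over a model $M'\supseteq A_0$ of size at most $\lambda$. Consider the $M'a$-invariant initial segment
\[
H=\{z\in\V: q(y)\on\U az\vdash z\in h(y)\}.
\]
If $z\in H$ and $z'\notin H$, then $Y_h(z,z')$ belongs to $q\on\U azz'$, and so it is cofinal in $Q$. By Lemma~\ref{lem:proper}(1), it follows that $H$ does not split $P$.

On the other hand, $q\on B=\tp(d/B)$ and $h(d)$ splits $P$. So $H$ contains every $B$-segment disjoint from $P$, and is contained in every $B$-segment containing $P$. Thus $H$ is either $\dn P$ or $\{z:z<P\}$. The rest of the proof uses nothing about the side of the gap of $q$, so by symmetry we assume that $H=\dn P$.

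Now $H$ is the intersection of the chain of $Na$-segments containing $t$. Being type-definable and $M'a$-invariant, it is also an intersection of at most $\lambda$ definable sets. By compactness, each of these sets contains a member of the chain. Therefore $H$ is $M_1a$-invariant for some set $M\subseteq M_1\subseteq N$ with $|M_1|\le\lambda$.

As $t\in H$, by~\eqref{eq:outer} there is a set $Y\in q\on\U J$ such that $t\in h(y)$ for all $y\in Y$. The segment $\bigcap_{y\in Y}h(y)$ has the form $g(a,u)$, with $g$ a $\emptyset$-definable family and $u$ a finite tuple from $\U$. It contains $t$. It does not contain $H$, because $y_0\in Y$ and $h(y_0)$ splits $P$.

Take $u'\equiv_{M_1}u$ in $N$. By invariance, $u'\equiv_{M_1at}u$. Hence $g(a,u')$ also contains $t$ and does not contain $H=\dn P$. This is an $Na$-segment splitting $P=[t]_{Na}$, a contradiction.
\end{proof}

\subsection{The structure theorem}

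\begin{pr}\label{pr:dom}
Let $p$ be invariant, and let $s$ be a reduced product with $\supp p\subseteq\supp s$. For all large enough $N$,
\[
s(y)\cup\bigl(p(x)\otimes s(y)\bigr)\on N\ \vdash\ p(x).
\]
\end{pr}
\begin{proof}
First suppose that $p$ is real. Take $J,c$ as in the Sandwich Lemma, and take $b$ with $(Jc,b)\models\tp(Jc/\U)\otimes s$. Let $N$ be large enough for that lemma and for Corollary~\ref{co:idem}. Suppose that $b'\models s$ and $c'b'\equiv_Ncb$. Choose $J'$ with $J'c'b'\equiv_NJcb$. Then $b'$ followed by $J'$ is a Morley sequence of $s$ over $N$, and hence over $\U$. So $J'\equiv_\U J$, and the Sandwich Lemma gives $J'c'\equiv_\U Jc$. In particular, $c'\models p$.

In general, write $p=\pi_*\tilde p$ with $\tilde p$ real and invariant. Let $s'$ be a reduced product with support $\supp\tilde p\setminus\supp s$. By Lemma~\ref{lem:see}, $s'$ commutes with $p$ and with $s$. Take $N$ large enough for the real case, applied to $\tilde p$ and $s\otimes s'$.

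Suppose that $b\models s$ and $(c,b)\models(p\otimes s)\on N$. Take $b'\models s'\on\U cb$. Then $(b,b')\models s\otimes s'$ and $(c,b,b')\models(p\otimes s\otimes s')\on N$. So there is $\tilde c$ with $\pi(\tilde c)=c$ and $(\tilde c,b,b')\models(\tilde p\otimes s\otimes s')\on N$. By the real case $\tilde c\models\tilde p$, and so $c\models p$.
\end{proof}

\begin{thm}\label{thm:main}
Every invariant type is domination-equivalent to any reduced product with the same support. The monoid $\Inv$ is well-defined, and $\supp$ induces an isomorphism
\[
(\Inv,\otimes,\doms,\wort)\cong(\pfin(X),\cup,\supseteq,D),
\]
where $D$ is disjointness. This holds both in $T$ and in $T^{\mathrm{eq}}$.
\end{thm}
\begin{proof}
Let $p$ be invariant. Its support is finite, so there is a reduced product $s=q_1\otimes\dots\otimes q_k$ with the same support. For large $N$, Lemma~\ref{lem:see}(1) shows that $p\cup(s\otimes p)\on N$ entails each $q_i$, and hence entails $s$. So $p\doms s$. Proposition~\ref{pr:dom} gives $s\doms p$.

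If $\supp p\supseteq\supp p'$, then $p\doms s\doms p'$ by the same proposition. Conversely, $p\doms p'$ implies $\supp p\supseteq\supp p'$, because seeing a $1$-type is the same as dominating it. So $\supp$ induces an embedding of posets. By Lemma~\ref{lem:see}(3) it is surjective and takes $\otimes$ to $\cup$. In particular, $\otimes$ respects $\doms$.

Reduced products with disjoint supports are weakly orthogonal. By Fact~\ref{fact:wort}, so are any two invariant types with disjoint supports. Finally, if $p\wort p'$ and both dominate a $1$-type $q$, the same fact gives $q\wort q$, so $q$ is realised.
\end{proof}

\begin{rem}\label{rem:sharp}
The order cannot be dropped: algebraically closed fields are dp-minimal, and their domination monoid is $(\omega,+)$.

Nor can we allow dp-rank $2$. Expand a dense linear order by an equivalence relation with infinitely many classes, all dense, and let $p$ be the type of a point above $\U$ in a new equivalence class. Given any small $r(x,y_0,y_1)$ consistent with $p$ and $p\otimes p$, some $y_i$ is declared inequivalent to $x$. This $y_i$ may then be put in a class represented in $\U$. So $p$ does not dominate $p\otimes p$.

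Finally, $\domeq$ may differ from equidominance under our hypotheses. In a dense linear order with a dense and codense predicate, the two types at $+\infty$ are domination-equivalent but not equidominant.
\end{rem}

\section{O-minimal theories}\label{sec:omin}

In this section $T$ is o-minimal and densely ordered, and all tuples are real. Segments now have endpoints, and classes over $B$ are loci of complete types. In particular, $\tp(c/\U)$ sees $q$ if and only if $q$ is realised in $\dcl(\U c)$.

We use two facts about nonalgebraic $q,q'\in S_1(B)$, from~\cite[Lemmas~1.20 and~1.24]{men22}. First, $q\not\wort q'$ if and only if some $B$-definable $f$ has $f_*q=q'$, and such an $f$ is a monotone bijection between the loci. Second, if $f_*q=q$ then $f$ is strictly increasing on $q$.

The tuple $b$ below is chosen as for the extremal witnesses of~\cite{aem}.

\begin{thm}\label{thm:omin}
Let $p=\tp(c/\U)$ be invariant, and let $s=q_1\otimes\dots\otimes q_k$ be a reduced product with the same support. There are a small $N$ and a realisation $b\in\dcl(Nc)$ of $s$ such that $\tp(c/Nb)\vdash\tp(c/\U b)$. In particular, $\tp(cb/N)$ witnesses that $p$ and $s$ are equidominant.
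\end{thm}
\begin{proof}
Morley sequences of $q_i$ over $\U$ are $\dcl$-independent over $\U$, so those contained in $\dcl(\U c)$ have length at most $|c|$. Let $b_i$ be the first term of a longest one. Then $b=(b_1,\dots,b_k)$ realises $s$.

Let $M$ be good for all $q_i$, and such that $p$ is $M$-invariant and $b\in\dcl(Mc)$. Let $N\succ M$ be $|M|^+$-saturated and large enough for Lemma~\ref{lem:idem} and Proposition~\ref{pr:dom}. When dealing with an index $i$, we assume that $q_i$ lies in a right gap.

\emph{Claim 1.} If $z\in\dcl(\U c)$ realises $q_i$, then some $z'\le z$ in $\dcl(Nb_i)$ realises $q_i$.

If $b_i\models q_i\on Nz$, repeated use of the Idempotency Lemma shows that $z$ can be prefixed to the chosen Morley sequence, against maximality. So $b_i\le f(z)$ for some $N$-definable $f$ with $f_*q_i=q_i$. As $f$ is increasing on $q_i$, we may take $z'=f^{-1}(b_i)$.

\emph{Claim 2.} If $u\in\U$ realises $s\on N$, then $\tp(u/Nb)\vdash\tp(u/Nc)$.

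Otherwise, for some $i$, there is $z\in\dcl(Ncu_{<i})$ with $z\equiv_{Nbu_{<i}}u_i$. Choose a finite tuple $n\in N$ such that $z\in\dcl(Ac)$, where $A=Mnu_{<i}$. Choose $v\in N$ realising $q_i\on Mn$. Since the $q_j$ commute, $v\models q_i\on A$ and $u_i\models q_i\on Nu_{<i}$. Thus $z\models q_i\on A$ and $z>v$.

The type $\tp(z/\U)$ is $A$-invariant, so $z$ exceeds every realisation of $q_i\on A$ in $\U$. Therefore $z\models q_i$. Claim 1 gives $z'\in\dcl(Nb)$ with $u_i<z'\le z$, contradicting the choice of $z$. This proves Claim 2.

Now take $b^-$ with $(c,b^-)\models p\otimes s$. By invariance, $b^-\equiv_{Nc}u$ for $u$ as in Claim 2. Hence $\tp(b^-/Nb)\wort\tp(c/Nb)$. If $c'\equiv_{Nb}c$, it follows that $(c',b^-)\models(p\otimes s)\on N$, and so $c'\models p$ by Proposition~\ref{pr:dom}. The same $N$-definable function sends both $c$ and $c'$ to $b$, so $c'\equiv_{\U b}c$.
\end{proof}

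\begin{co}\label{co:omin}
In every o-minimal theory, $\Invbar=\Inv$. Moreover, for every invariant $p=\tp(c/\U)$ there is a small $N$ such that $p$ is determined by the $1$-types $\tp(f(c)/\U)$, as $f$ ranges over the $N$-definable functions.
\end{co}
\begin{proof}
Domination-equivalent types have the same support, so they are equidominant to the same reduced product. For the second statement, take $N,b$ as in Theorem~\ref{thm:omin}. The given $1$-types determine $\tp(c/N)$, through characteristic functions. They also include the types $\tp(b_i/\U)$, which together entail $s$.
\end{proof}

\begin{rem}
In~\cite[Section~7]{men22} it is asked whether $\emptyset$-definable functions suffice here. They do not, even for real closed fields. Embed $\mathbb R$ in $\U$, and let $\alpha,\beta,\gamma\in\mathbb R$ be algebraically independent. Let $q$ be the type of an infinitesimal above all infinitesimals of $\U$, and let $(\delta,\varepsilon)\models q\otimes q$. The pairs
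\[
c^\pm=(\alpha+\varepsilon,\ \beta+\gamma\varepsilon\pm\delta\varepsilon)
\]
are $\U$-independent and have distinct invariant types. A $\emptyset$-definable $f$ is either constant near $(\alpha,\beta)$, or has a nonzero derivative $r$ there in the direction $(1,\gamma)$. In the second case, $f(c^\pm)=f(\alpha,\beta)+(r+\eta^\pm)\varepsilon$ with $\eta^\pm$ infinitesimal. In both cases $f(c^+)\equiv_\U f(c^-)$.
\end{rem}

Invariant types $p,p'$ are \emph{orthogonal} if $p\on B\wort p'\on B$ for all $B\supseteq\U$. A type orthogonal to $p$ is orthogonal to every type dominated by $p$, and a type orthogonal to two types is orthogonal to their product~\cite[Propositions~2.4 and~2.9]{hm}.

\begin{co}\label{co:orth}
In an o-minimal theory, weakly orthogonal invariant types are orthogonal.
\end{co}
\begin{proof}
By Theorem~\ref{thm:main} and the facts just recalled, it suffices to treat nonrealised $1$-types $q\wort q'$. Suppose that $f_*(q\on B)=q'\on B$ for a $B$-definable $f$. Let $(x_i)_{i<\omega}$ be a Morley sequence of $q$ over $B$, and put $y_i=f(x_i)$.

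As $f$ is a monotone bijection, $y_{i+1}$ lies to one side of all realisations of $q'\on B$ in $\dcl(By_i)$, and the side does not depend on $i$. For one of the two sides, this says that $y_{i+1}\models q'\on By_i$. For the other, inverting definable functions as in Claim 1 above gives $y_i\models q'\on By_{i+1}$. By the Idempotency Lemma, the finite parts of $(y_i)$ are Morley sequences of $q'$ over $B$, either all read forwards or all read backwards.

Powers of $q$ are weakly orthogonal to powers of $q'$, by Theorem~\ref{thm:main}. So $(x_i)$ and $(y_i)$ are mutually indiscernible over $\U$. The formula $f(x)=y$ now alternates along the indiscernible sequence $(x_0,y_0),(x_2,y_3),(x_4,y_4),(x_6,y_7),\dots$, contradicting $\mathsf{NIP}$.
\end{proof}

\section{Expansions of the real field}\label{sec:exp}

Let $\mathcal R$ be a polynomially bounded o-minimal expansion of the real field, with theory $T_0$ and field of exponents $\Lambda\subseteq\mathbb R$. We write $\langle Y\rangle$ for definable closure in $T_0$, and $v$ for the valuation whose ring is the convex hull of $\mathbb Z$. Its value groups are $\Lambda$-vector spaces.

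\begin{fact}\label{fact:val}
\begin{enumerate}
\item If $K\prec L\models T_0$ and $\dim(L/K)$ is finite, then $\dim_\Lambda(vL/vK)\le\dim(L/K)$ (see~\cite{vdd}).
\item Suppose that $\exp\restriction[0,1]$ is $\emptyset$-definable in $\mathcal R$. Then $\Th(\mathcal R,\exp)$ is o-minimal, and its definable closure is closure under $\exp$, $\log$ and the $\emptyset$-definable functions of $T_0$ (see~\cite[Theorem~B]{ds}).
\end{enumerate}
\end{fact}

Part (2) covers $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$. Below, $T$ is either $T_0$ or, under the hypothesis of (2), $\Th(\mathcal R,\exp)$.

For a convex subgroup $H$ of $\U$, let $q_H$ be the type of a point above $H$ and below every element of $\U$ greater than $H$. We call $H$ \emph{invariant} if $q_H$ is. We also use this notation in the group $(\U^{>0},\cdot)$. If $O$ is a convex subring, with group of positive units $O^\times_{>0}$, then $q_O=q_{O^\times_{>0}}$.

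The next lemma is essentially in~\cite[Sections~4 and~5]{men22}. For stabilisers of cuts in general, see~\cite{kuh,tre}.

\begin{lemma}\label{lem:stab}
Let $q$ be a nonrealised invariant $1$-type, and let $H$ be its stabiliser under translations. Then $q=u\pm q_H$ for some $u\in\U$. The analogous statement holds for positive $q$ in $(\U^{>0},\cdot)$. Consequently, $q\domeq q_O$ for some invariant convex subring $O$.
\end{lemma}
\begin{proof}
Let $(L,R)$ be the cut of $q$ in $\U$. Up to a sign, $R$ has a small coinitial subset $R_0$, and small subsets of $L$ are bounded in $L$. If $R/H$ has a least element $u+H$, then $q=u-q_H$.

Otherwise, the differences $h>H$ of elements of $R_0$ are coinitial in $\{h:h>H\}$. For each such difference choose $l_h\in L$ with $l_h+h\in R$, and let $u\in L$ bound all the $l_h$. Then $q=u+q_H$.

The multiplicative case is identical. Applied to $q_H$, it gives $q_H=a\cdot q_O^{\pm1}$ for some $a\in\U^{>0}$, where $O=\{x:xH\subseteq H\}$.
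\end{proof}

In the exponential case, for an invariant convex subring $O$ put
\[
H_O=\log O^\times_{>0},\qquad \partial O=\{x\in\U: xH_O\subseteq H_O\}.
\]
As $1\in H_O$, we have $\partial O\subseteq H_O\subseteq O$. If $b\models q_O$, then $\log b\models q_{H_O}$. By the lemma, $\log b=a\,b_1^{\pm1}$ with $a\in\U^{>0}$ and $b_1\models q_{\partial O}$. In particular, $q_O\domeq q_{\partial O}$.

\begin{thm}\label{thm:exp}
Every element of $X$ is the class of some $q_O$, with $O$ an invariant convex subring. For two such rings $O,O'$, the following hold.
\begin{enumerate}
\item In $T_0$, we have $q_O\domeq q_{O'}$ if and only if $O=O'$.
\item In $\Th(\mathcal R,\exp)$, we have $q_O\domeq q_{O'}$ if and only if $\partial^mO=\partial^nO'$ for some $m,n$.
\end{enumerate}
\end{thm}
\begin{proof}
Only the ``only if'' parts remain to be proved. Let $b_0\models q_O$, and suppose that $q_{O'}$ is realised in $\dcl(\U b_0)$.

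(1) We have $v(b_0)\notin v\U$. By Fact~\ref{fact:val}(1), every positive element of $\langle\U b_0\rangle$ has the form $\epsilon ub_0^\lambda$, with $v(\epsilon)=0$, $u\in\U^{>0}$ and $\lambda\in\Lambda$. If this element realises $q_{O'}$, then $\lambda\ne0$, and so $q_{O'}=u\cdot q_O^{\pm1}$. Comparing multiplicative stabilisers gives $O=O'$.

(2) We build $\dcl(\U b_0)$ in stages, in the manner of~\cite{dmm}. Put $O_m=\partial^mO$. Define $b_m\models q_{O_m}$ recursively so that $\log b_m=a_mb_{m+1}^{\pm1}$ with $a_m\in\U^{>0}$. If $O_{m+1}=O_m$, then $H_{O_m}=O_m$, and we take $b_{m+1}=\log b_m$. In all cases $b_m$ exceeds every power of $b_{m+1}$.

It follows that a nontrivial monomial $\prod_m b_m^{\lambda_m}$ realises $q_{O_m}^{\pm1}$, where $m$ is least with $\lambda_m\ne0$. So the $v(b_m)$ are $\Lambda$-linearly independent over $v\U$. By Fact~\ref{fact:val}(1), every positive element of $K_0=\langle\U b_0b_1\dots\rangle$ has the form $\epsilon u\prod_m b_m^{\lambda_m}$, with $v(\epsilon)=0$ and $u\in\U^{>0}$. The restriction of $\log$ to $[1/l,l]$ is definable in $T_0$ for each positive integer $l$, so $K_0$ is closed under $\log$. As in (1), if $K_0$ realises $q_{\tilde O}$ for a convex subring $\tilde O$, then $\tilde O=O_m$ for some $m$.

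Put $K_{j+1}=\langle K_j\cup\exp K_j\rangle$. Assuming that $K_j$ is closed under $\log$, we claim that
\begin{equation}\label{eq:exp}
vK_{j+1}=v(\exp K_j).
\end{equation}
Adjoin the exponentials one at a time. Let $L$ be an intermediate model of $T_0$ with $vL=v(L\cap\exp K_j)$, as is the case for $L=K_j$. Such an $L$ is closed under $\log$. Suppose that $z\in K_j$ and $\exp z\notin L$. If $v(\exp z)=v(l)$ with $l\in L^{>0}$, then $z-\log l$ is a finite element of $L$, so $\exp z=l\exp(z-\log l)\in L$. Hence $v(\exp z)\notin vL$. Fact~\ref{fact:val}(1) gives $v\langle L,\exp z\rangle=vL+\Lambda v(\exp z)$, so the condition on $L$ persists. This proves~\eqref{eq:exp}, and shows that $K_{j+1}$ is closed under $\log$.

By Fact~\ref{fact:val}(2), $\dcl(\U b_0)=\bigcup_jK_j$. Suppose that $w\in K_{j+1}$ realises $q_{\tilde O}$. By~\eqref{eq:exp}, $\log w$ differs by a finite amount from an element of $K_j$. That element realises $q_{H_{\tilde O}}$, because $\mathbb Z\subseteq H_{\tilde O}$. So $K_j$ realises $q_{\partial\tilde O}$. Starting from a realisation of $q_{O'}$ in some $K_n$, we conclude that $K_0$ realises $q_{\partial^nO'}$. Therefore $\partial^nO'=\partial^mO$ for some $m$.
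\end{proof}

\section{Open questions}\label{sec:questions}

The linear order is used throughout our proofs, and they do not decide whether $\Inv$ is well-defined in every $\mathsf{NIP}$ theory. The following is a natural intermediate problem.

\begin{question}
In a distal theory, does every invariant type $p$ dominate $p\otimes p$?
\end{question}

A positive answer would give $p\otimes q\doms(p\otimes q)\otimes(p\otimes q)\doms q\otimes p$. By~\cite[Corollary~1.12]{men22}, $\Inv$ would then be well-defined in all distal theories.

Our arguments also enlarge the base of invariance. They leave open the following question, asked for o-minimal theories in~\cite[Section~7]{men22}.

\begin{question}
In an ordered dp-minimal theory, does every class in the support of an $M$-invariant type contain an $M$-invariant $1$-type?
\end{question}

\begin{thebibliography}{99}
\bibitem{aem} P.~And\'ujar Guerrero, P.~E.~Eleftheriou and R.~Mennuni, \emph{Orthogonality and domination in o-minimal expansions of ordered groups}, arXiv:2503.17120.
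\bibitem{ck} A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in $\mathrm{NTP}_2$ theories}, J. Symb. Log. 77 (2012).
\bibitem{dgl} A.~Dolich, J.~Goodrick and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011).
\bibitem{vdd} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symb. Log. 62 (1997).
\bibitem{dmm} L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994).
\bibitem{ds} L.~van den Dries and P.~Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. 81 (2000).
\bibitem{hhm} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.
\bibitem{hm} M.~Hils and R.~Mennuni, \emph{The domination monoid in henselian valued fields}, Pacific J. Math. 328 (2024).
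\bibitem{kou} I.~Kaplan, A.~Onshuus and A.~Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{kuh} F.-V.~Kuhlmann, \emph{Selected methods for the classification of cuts, and their applications}, arXiv:1803.07806.
\bibitem{men20} R.~Mennuni, \emph{Product of invariant types modulo domination-equivalence}, Arch. Math. Logic 59 (2020).
\bibitem{men22} R.~Mennuni, \emph{The domination monoid in o-minimal theories}, arXiv:2008.01770.
\bibitem{mt} S.~Moconja and P.~Tanovi\'c, \emph{Weakly o-minimal types}, arXiv:2404.08260.
\bibitem{sim11} P.~Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. 76 (2011).
\bibitem{sim13} P.~Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).
\bibitem{sim15} P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.
\bibitem{tre} M.~Tressl, \emph{The elementary theory of Dedekind cuts in polynomially bounded structures}, arXiv:math/0305122.
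\end{thebibliography}

\end{document}
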